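\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarks*}{Remarks}
\setlist[enumerate]{leftmargin=*,label=\rm(\arabic*)}

\title{Multiplicity estimates for false Eisenstein series\\ and mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Nesterenko's multiplicity estimate, a polynomial in $q$ and the Eisenstein series cannot vanish at $q=0$ to much higher order than linear algebra predicts. We prove that this remains true, with the optimal exponent, after adjoining a false or mock theta function and any number of its derivatives. These functions satisfy no algebraic differential equation, and we use their failure of modularity in place of one. We deduce essentially optimal Sturm bounds for the false and partial Eisenstein series of Bringmann, Pandey, and van Ittersum. We also bound the congruences among these series and the algebraic values of a false theta function.
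\end{abstract}

\maketitle

\section{Introduction and statement of results}
The normalized Eisenstein series $E_2,E_4,E_6$ generate the ring of quasimodular forms, which is stable under $D:=q\frac{d}{dq}$. Here $q:=e^{2\pi i\tau}$, with $\tau$ in the upper half plane $\HH$. We write $\ord$ for the order of a $q$-series at $q=0$. For $L_0,L\in\N$, a polynomial has \emph{bidegree at most} $(L_0,L)$ if its degree in the first variable is at most $L_0$ and its total degree in the others is at most $L$. Nesterenko \cite[Theorem 3]{Ne} proved that every nonzero complex polynomial $P$ of bidegree at most $(L_0,L)$ satisfies
\begin{equation}\label{eq:Nes}
\ord P(q,E_2,E_4,E_6)\ll L_0L^3 .
\end{equation}
This is the key ingredient in his proof that $\pi$, $e^\pi$, and $\Gamma(\frac14)$ are algebraically independent. It is also a Sturm bound, since it says how many Fourier coefficients determine a quasimodular form (see Craig \cite{Cr} for recent work on such bounds). There are general estimates of this type for solutions of algebraic differential equations and of Mahler equations \cite{Bi,NP,Ni,Zo}. Their proofs rely on a finitely generated field which is stable under a derivation or a substitution.

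In their study of unimodal sequences, Bringmann, Pandey, and van Ittersum \cite{BPvI} introduced the \emph{partial} and \emph{false Eisenstein series} $g_k$ and $h_k$. With $\eta$ the Dedekind eta function and $\psi:=\sum_{n\ge1}(\frac{-4}{n})q^{n^2/8}$, their definitions can be written as
\begin{align}
\sum_{n\ge1}\left(\frac{-4}{n}\right)q^{\frac{n^2}{8}}e^{\frac{nz}2}&=\psi\exp\Bigg(-\sum_{k\ge1}g_k\frac{z^k}{k!}\Bigg),\label{eq:g}\\
\sum_{n\ge1}\left(\frac{12}{n}\right)q^{\frac{n^2}{24}}e^{\frac{nz}2}&=\eta\exp\Bigg(-\sum_{k\ge1}h_k\frac{z^k}{k!}\Bigg).\label{eq:h}
\end{align}
They showed that each of the two families generates a ring stable under $D$, and that the second ring contains all quasimodular forms. Their computations indicated that infinitely many generators are needed. The methods behind \eqref{eq:Nes} then do not apply, and we know of no earlier bound for orders of vanishing in these rings.

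We show that the analogue of \eqref{eq:Nes} nevertheless holds, and in much greater generality. By a \emph{false theta function} we mean a series
\begin{equation}\label{eq:false}
f(\tau)=\sum_{n\ge1}\chi(n)n^\nu q^{\alpha n^2},
\end{equation}
where $\nu\in\{0,1\}$, $\alpha\in\Q_{>0}$, and $\chi:\Z\to\overline\Q$ is nonzero and periodic with $\chi(-n)=(-1)^{\nu+1}\chi(n)$. We also treat \emph{arithmetic mock theta functions}, which are defined in Subsection \ref{sub:theta}. Examples are Ramanujan's third order functions $f$ and $\omega$ and the generating function of Hurwitz class numbers, normalized as in Section \ref{sec:ex}.

\begin{theorem}\label{thm:main}
Let $f$ be a false theta function or an arithmetic mock theta function, let $r\in\N$, and let $\varepsilon>0$. Every nonzero complex polynomial $P$ of bidegree at most $(L_0,L)$ satisfies
\[
\ord P\left(q,E_2,E_4,E_6,f,Df,\ldots,D^{r-1}f\right)\ll_{f,r,\varepsilon}\left(L_0L^{r+3}\right)^{1+\varepsilon}.
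\]
\end{theorem}

\begin{remarks*}\hspace{0cm}
\begin{enumerate}
\item The polynomials in question form a space of dimension $\asymp L_0L^{r+3}$. By linear algebra, the exponents of $L_0$ and $L$ are therefore best possible up to $\varepsilon$.
\item The theorem concerns one function $f$ at a time. Our proof does not treat several independent false or mock theta functions together.
\end{enumerate}
\end{remarks*}

For the application to $g_k$ and $h_k$, fix $r\in\N$ and let $\mathbf F$ be either of the $(r+3)$-tuples
\[
(E_2,E_4,E_6,2g_1,g_2,g_4,\ldots,g_{2r-2}),\qquad (E_2,E_4,E_6,2h_1,h_3,h_5,\ldots,h_{2r-1}).
\]
All entries lie in $\Z[[q]]$ by \cite[Theorems 1.5 and 1.6]{BPvI}.

\begin{theorem}\label{thm:eis}
Every nonzero complex polynomial $P$ of bidegree at most $(L_0,L)$ satisfies
\[
\ord P(q,\mathbf F)\ll_{r,\varepsilon}\left(L_0L^{r+3}\right)^{1+\varepsilon}.
\]
\end{theorem}

Thus, if the polynomials of degree at most $L$ in $\mathbf F$ form a space of dimension $R$, then each of them is determined by its first $O(R^{1+\varepsilon})$ Fourier coefficients. The mere finiteness of these orders is the freeness predicted in the remarks following \cite[Theorem 1.4]{BPvI}.

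We next consider congruences. Swinnerton-Dyer \cite{SD} showed that, for a prime $p\ge5$, all relations between $E_4$ and $E_6$ modulo $p$ come from $E_{p-1}\equiv1$. The first one thus has degree $\asymp p$. On average, the same holds for $\mathbf F$. Let $d(p)$ be the least degree of a nonzero polynomial over $\mathbb F_p$ which vanishes on the reduction of $\mathbf F$.

\begin{theorem}\label{thm:cong}
For $L\ge2$ the following hold, with constants depending only on $r$.
\begin{enumerate}
\item If $P$ has coprime integer coefficients and degree at most $L$, and $P(\mathbf F)\equiv0\pmod m$, then $\log m\ll L\log L$.
\item We have
\[
\sum_{d(p)\le L}\frac{\log p}{d(p)}\asymp\log L .
\]
\end{enumerate}
\end{theorem}

In particular, the primes with $d(p)\le\delta p$ contribute only $O(\delta\log x)$ to $\sum_{p\le x}\frac{\log p}{p}\sim\log x$.

Our last result concerns $\Psi(q):=\sum_{n\ge0}(-1)^nq^{n(n+1)/2}$, the numerator of the generating function of unimodal sequences. The numbers $\Psi(\frac1b)$ are expected to be transcendental. We cannot prove this, but we show that algebraic values would have to be of very large degree or height.

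\begin{theorem}\label{thm:val}
Let $d\in\N$ and $H\ge2$. Let $\mathcal B$ be the set of integers $b\ge2$ for which $\Psi(\frac1b)$ is algebraic of degree at most $d$ and absolute logarithmic height at most $H$. Then $\sum_{b\in\mathcal B}\log b\ll d\log(dH)$, with an absolute constant.
\end{theorem}

The main idea for Theorem \ref{thm:main} is as follows. Suppose that a weighted homogeneous polynomial of degree $A$ in $f,\ldots,D^{t-1}f$ has small integer coefficients and vanishes to high order. Under $\tau\mapsto-\frac1\tau$, the error to modularity of $f$ produces a partial derivative of this polynomial. Integrality forces that derivative to vanish to high order too, with a loss of a factor $A^{11}$. The exponent $11$ does not depend on $t$. Differentiating repeatedly, we find that the orders of polynomials of low degree have no large gaps. On the other hand, a counterexample to the theorem would create such a gap. We prove this last fact with Chow forms, following Nesterenko and Philippon \cite[Chapters 3 and 10]{NP}.

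Section \ref{sec:pre} contains the transformation laws and an interpolation lemma. In Section \ref{sec:aux} we construct polynomials whose orders lie in prescribed intervals. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and the other theorems in Section \ref{sec:app}. Sections \ref{sec:ex} and \ref{sec:q} give examples and open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Admissible sets}
Let $\kappa\in\{\frac12,\frac32\}$ and $\Delta:=\eta^{24}$. Powers are principal unless stated otherwise. We call a holomorphic function $\varphi$ on $\re s>0$ \emph{good} if there are a constant $C$ and complex numbers $c_n$ ($n\in\Z$, $n>-\kappa$), infinitely many of them nonzero, such that
\begin{equation}\label{eq:good}
\Bigg|\varphi(s)-\sum_{-\kappa<n<J}c_ns^{-n}\Bigg|\le\left(\frac{CJ}{|s|}\right)^J\qquad\left(J\in\N,\ |\arg s|\le\frac\pi4\right).
\end{equation}
This implies $|c_n|\le(Cn)^n$ for $n\in\N$.

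A finite set $\mathcal F$ of holomorphic functions on $\HH$ is \emph{admissible} if there are $a,N\in\N$, a number field with ring of integers $\mathcal O$, and a map $f\mapsto f^*$ from $\mathcal F$ to itself, such that every $f\in\mathcal F$ has the following properties.
\begin{enumerate}[label=\rm(A\arabic*)]
\item We have $\Delta^af\in\mathcal O[[q^{1/N}]]$, and the conjugates of its coefficients grow at most polynomially.
\item There is a good $\varphi$ with $f(-\frac1\tau)=\tau^\kappa f^*(\tau)+\varphi(\tau)$ for all $\tau\in\HH$ with $\re\tau>0$.
\item The function $f^{**}$ is a constant multiple of $f$.
\end{enumerate}

\subsection{False and mock theta functions}\label{sub:theta}
Write $\kappa=\nu+\frac12$. A \emph{unary theta function of weight $2-\kappa$} is a complex linear combination of series
\begin{equation}\label{eq:theta}
\theta(\tau)=\sum_{n\in\Z}\chi(n)n^{1-\nu}q^{\alpha n^2},
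\end{equation}
with $\chi$ and $\alpha$ as in \eqref{eq:false}. By Poisson summation, $\theta^*(\tau):=\tau^{\kappa-2}\theta(-\frac1\tau)$ is again of the form \eqref{eq:theta}. Moreover, $\theta^{**}=\pm i\theta$.

Let $f_1,\ldots,f_l\in\Z((q^{1/N}))$ be holomorphic on $\HH$, and let $\theta_1,\ldots,\theta_l$ be unary theta functions of weight $2-\kappa$. Suppose that the vector with entries
\[
\widehat f_j(\tau):=f_j(\tau)+\int_{-\overline\tau}^{i\infty}\frac{\theta_j(w)}{(w+\tau)^{\kappa}}\,dw
\]
transforms with weight $\kappa$ under $\mathrm{SL}_2(\Z)$ through a finite group of matrices with algebraic entries. An \emph{arithmetic mock theta function} is a combination $\sum\beta_jf_j$ with $\beta_j\in\overline\Q$ whose \emph{shadow} $\sum\beta_j\theta_j$ is nonzero.

The transformation laws below are well known \cite{BN,BR,HLSS,LZ,Zw}. We include the short proofs to obtain them in the form that we need.

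\begin{lemma}\label{lem:good}
If $\theta\ne0$ is a unary theta function of weight $2-\kappa$, then both of the functions $s\mapsto\int_0^\infty\theta(iy)(1\pm\frac{iy}s)^{-\kappa}dy$ are good.
\end{lemma}
\begin{proof}
Write $\theta=\sum_{\lambda\ge0}b(\lambda)q^\lambda$. A constant term occurs only if $\kappa=\frac32$, and then it contributes a multiple of $s$. The function $\theta(iy)-b(0)$ is $O(y^{-1/2})$ as $y\to0$ and decays exponentially as $y\to\infty$. For $|\arg s|\le\frac\pi4$ we have $|1\pm\frac{iy}s|\ge2^{-1/2}$ for all $y\ge0$. Hence the remainder after $J$ terms of the binomial series is at most $(Cy/|s|)^J$, and integration gives \eqref{eq:good}. For $n\in\N$, the coefficient $c_n$ is a nonzero multiple of $\sum_{\lambda>0}b(\lambda)\lambda^{-n-1}$. For large $n$, the first nonzero term dominates this sum.
\end{proof}

\begin{proposition}\label{prop:adm}
Every false theta function and every arithmetic mock theta function has a nonzero multiple which lies in an admissible set.
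\end{proposition}
\begin{proof}
In both cases we find a linear operation $*$ which satisfies (A2) and $f^{**}=\pm if$. We then multiply $f$ by an integer to clear denominators, and we take $\mathcal F:=\{i^jf,i^jf^*:0\le j\le3\}$.

First let $f$ and $\theta$ be given by \eqref{eq:false} and \eqref{eq:theta}. Put $I_\theta(\tau):=\int\theta(w)(w-\tau)^{-\kappa}dw$, taken along a loop which starts at $i\infty$, goes once around $\tau$, and returns, with a continuous branch of the power. Hankel's formula gives $I_\theta=c\alpha^{\kappa-1}f$, where $c\ne0$ depends only on $\kappa$. The substitution $w\mapsto-\frac1w$ turns $I_\theta(-\frac1\tau)$ into $\pm\tau^\kappa\int\theta^*(w)(w-\tau)^{-\kappa}dw$, where the loop is now based at $0$. For $\re\tau>0$, move the base point to $i\infty$ along the imaginary axis. The integrand changes sign around $\tau$, so
\[
I_\theta\left(-\frac1\tau\right)=\pm\tau^\kappa I_{\theta^*}(\tau)\pm2\tau^\kappa\int_0^{i\infty}\frac{\theta^*(w)}{(w-\tau)^{\kappa}}\,dw .
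\]
By Lemma \ref{lem:good}, this gives (A2), with $f^*$ a false theta function and $f^{**}=\pm if$. Condition (A1) is clear.

Now let $f$ be an arithmetic mock theta function with shadow $\theta$. There is a $\overline\Q$-linear combination $f^*$ of the $f_j$ with $\widehat f(-\frac1\tau)=\tau^\kappa\widehat{f^*}(\tau)$, and $f^{**}=e^{-\pi i\kappa}f$. By the same substitution, the nonholomorphic part of $\widehat f(-\frac1\tau)$ equals $c\tau^\kappa\int_{-\overline\tau}^0\theta^*(w)(w+\tau)^{-\kappa}dw$ for some $c\neq0$. Differentiating with respect to $\overline\tau$ shows that the shadow of $f^*$ is $c\theta^*$. Hence
\[
f\left(-\frac1\tau\right)=\tau^\kappa f^*(\tau)+c\tau^\kappa\int_0^{i\infty}\frac{\theta^*(w)}{(w+\tau)^{\kappa}}\,dw,
\]
and (A2) follows from Lemma \ref{lem:good}. Put $y:=\im\tau$. For large $a$, modularity implies that $y^{\kappa/2+6a}|\Delta^a\widehat f_j|$ is bounded on $\HH$. As $y\to0$, the integral in $\widehat f_j$ grows at most like a power of $\frac1y$. So the same is true of $\Delta^af_j$, whose coefficients therefore grow polynomially. The Galois conjugates of $f$ and $f^*$ are again combinations of the $f_j$, and (A1) follows.
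\end{proof}

\subsection{An interpolation lemma}
\begin{lemma}\label{lem:int}
Let $\Phi$ be holomorphic with $|\Phi|\le B$ on the disc $|u|\le\sigma$. Let $u_1,\ldots,u_J$ satisfy
\[
|u_l|\le\frac\sigma9,\qquad |u_l-u_{l'}|\ge\frac{c\sigma|l-l'|}J,\qquad|\Phi(u_l)|\le\delta,
\]
where $c>0$. Then $|\Phi(u)|\le C^J\delta+2\cdot4^{-J}B$ for $|u|\le\frac\sigma9$, where $C$ depends only on $c$.
\end{lemma}
\begin{proof}
The Lagrange interpolation polynomial is bounded on this disc by
\[
\delta\sum_{l=1}^J\frac{(2J/9c)^{J-1}}{(l-1)!\,(J-l)!}\le C^J\delta .
\]
The remainder equals $\frac1{2\pi i}\int_{|v|=\sigma}\frac{\Phi(v)}{v-u}\prod_l\frac{u-u_l}{v-u_l}\,dv$, which is at most $\frac98\,4^{-J}B$ in absolute value.
\end{proof}

\section{Polynomials with prescribed order of vanishing}\label{sec:aux}
Fix an admissible set $\mathcal F$ and an integer $t\ge4$. In this section, constants may depend on $\mathcal F$ and $t$, and $A$ denotes a sufficiently large integer. For $f\in\mathcal F$ and $P\in\C[Y_0,\ldots,Y_{t-1}]$ of degree at most $A$, put
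\[
P[f]:=\Delta^{aA}P\left(f,Df,\ldots,D^{t-1}f\right).
\]
This is a form of degree $A$ in $\Delta^a$ and the series $\Delta^aD^jf$. We have
\begin{equation}\label{eq:der}
\Delta^aD^{j+1}f=(D-aE_2)\left(\Delta^aD^jf\right).
\end{equation}
By (A1), each of these series is therefore at most $(2/y)^{O(1)}$ in absolute value if $\im\tau=y\le1$. Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. If these coefficients are integers, then (A1) and \eqref{eq:der} also give
\begin{equation}\label{eq:size}
N^{tA}P[f]=\sum_{\lambda\in\frac1N\N_0}\beta_\lambda q^\lambda,\qquad\beta_\lambda\in\mathcal O,\qquad|\beta_\lambda'|\le\|P\|(2+\lambda)^{O(A)}
\end{equation}
for every conjugate $\beta'_\lambda$ of $\beta_\lambda$.

Give $Y_j$ the weight $\kappa+2j$, and call $P$ \emph{isobaric} if all of its monomials have the same weight. For nonconstant $P$, let $P':=\partial P/\partial Y_k$, where $k$ is the least index for which $Y_k$ occurs in $P$. For constant $P$, let $P':=P$. If $P$ is nonzero and isobaric, then so is $P'$.

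\begin{lemma}\label{lem:descent}
Let $f\in\mathcal F$ and $1\le m\le A^{t+11}$. Let $P\in\Z[Y_0,\ldots,Y_{t-1}]$ be isobaric of degree at most $A$, with $\|P\|\le\exp(A^{3/2})$. If $\ord P[f]\ge A^{11}m$, then $\ord P'[f^*]\ge m$.
\end{lemma}
\begin{proof}
We may assume that $P$ is nonconstant, say of weight $w$. Put $J:=A^2$ and $B:=\exp(2A^{3/2})$. Fix $\tau$ with $0\le\re\tau\le N$ and $\im\tau=\frac1m$.

We first realize $P'[f^*](\tau)$ as a Taylor coefficient. Differentiating (A2) gives, for $s\in\HH$ with $\re s>0$,
\begin{equation}\label{eq:jets}
s^{-\kappa-2j}\left(D^jf\right)\left(-\frac1s\right)=\sum_{l=0}^j\binom jl\frac{\Gamma(\kappa+j)}{\Gamma(\kappa+l)}\frac{D^lf^*(s)}{(2\pi is)^{j-l}}+s^{-\kappa-2j}\left(\frac{s^2}{2\pi i}\frac d{ds}\right)^j\varphi(s).
\end{equation}
Thinking of $u$ as $s^{-1/2}$, define the polynomials
\begin{align*}
y_j(u)&:=\sum_{l=0}^j\binom jl\frac{\Gamma(\kappa+j)}{\Gamma(\kappa+l)}\left(\frac{u^2}{2\pi i}\right)^{j-l}D^lf^*(\tau),\\
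\varphi_j(u)&:=\sum_{-\kappa<n<J}\frac{n(n-1)\cdots(n-j+1)}{(-2\pi i)^j}\,c_nu^{2(\kappa+j+n)},\\
\Phi(u)&:=\Delta(\tau)^{aA}P\big(y_0(u)+\varphi_0(u),\ldots,y_{t-1}(u)+\varphi_{t-1}(u)\big).
\end{align*}
Let $n_j$ be the least $n$ with $n(n-1)\cdots(n-j+1)c_n\ne0$. It exists since $\varphi$ is good, and $n_j\le n_{j+1}$. For large $A$, the lowest term of $\varphi_j$ is thus $\gamma_ju^{e_j}$, where $\gamma_j\ne0$ and $e_j:=2(\kappa+j+n_j)$ do not depend on $A$. The integers $e_j$ are positive, odd, and strictly increasing. With $k$ as in the definition of $P'$, we obtain
\[
\Phi(u)=\Delta(\tau)^{aA}P\big(y_0(u),\ldots,y_{t-1}(u)\big)+\gamma_kP'[f^*](\tau)u^{e_k}+O\left(u^{e_k+1}\right).
\]
The first summand is even in $u$. Therefore
\begin{equation}\label{eq:coeff}
\operatorname{coeff}_{[u^{e_k}]}\Phi=\gamma_kP'[f^*](\tau).
\end{equation}

We next show that $\Phi$ is small near $0$. For $|u|\le\frac1J$, the bound on $c_n$ gives $\varphi_j(u)\ll1$. Hence $|\Phi(u)|\le\|P\|(2m)^{O(A)}\le B$ on this disc. For $1\le l\le J$, put
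\[
s_l:=\tau+NJ(100J+l),\qquad u_l:=s_l^{-\frac12}.
\]
Then $|u_l|\le\frac1{10J}$ and $|u_l-u_{l'}|\gg|l-l'|J^{-2}$. The functions $\Delta$ and $D^jf^*$ take the same values at $s_l$ as at $\tau$. By \eqref{eq:good} and Cauchy's estimate on the disc $|s-s_l|\le\frac12|s_l|$, the last term of \eqref{eq:jets} at $s=s_l$ differs from $\varphi_j(u_l)$ by at most $(C/J)^J$. Since $P$ is isobaric, it follows that
\[
\left|\Phi(u_l)-s_l^{-w-12aA}P[f]\left(-\frac1{s_l}\right)\right|\le B\left(\frac CJ\right)^J.
\]
Let $y:=\im(-1/s_l)$, so that $y\asymp m^{-1}A^{-8}$. Apply the maximum principle to $P[f]$ divided by its lowest power of $q$, in the half plane above height $\frac y2$. This yields
\[
\left|P[f]\left(-\frac1{s_l}\right)\right|\le B\exp\left(-\pi yA^{11}m\right)\le B\exp\left(-cA^3\right)
\]
with $c>0$. (This is trivial if $P[f]=0$.) Thus $|\Phi(u_l)|\le2B(C/J)^J$. Lemma \ref{lem:int} now gives $|\Phi(u)|\le3\cdot4^{-J}B$ for $|u|\le\frac1{9J}$. By \eqref{eq:coeff} and Cauchy's estimate,
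\[
\left|P'[f^*](\tau)\right|\le3|\gamma_k|^{-1}(9J)^{e_k}4^{-J}B\le\exp\left(-A^2\right).
\]

This bound holds along a full period of the line $\im\tau=\frac1m$. For $\lambda\le m$, the coefficient of $q^\lambda$ in $N^{tA}P'[f^*]$ is therefore at most $N^{tA}\exp(2\pi-A^2)$ in absolute value. By \eqref{eq:size}, it is an element of $\mathcal O$ whose conjugates are at most $B$. For large $A$ its norm has absolute value less than $1$, so it vanishes.
\end{proof}

\begin{proposition}\label{prop:nogap}
Let $f\in\mathcal F$ and $aA<m\le A^{t-2}$. There is a polynomial $U\in\C[Y_0,\ldots,Y_{t-1}]$ of degree at most $A$ with
\[
m\le\ord U[f]<A^{22}m .
\]
\end{proposition}
\begin{proof}
The monomials of degree at most $A$ have $O(A)$ different weights, so $\gg A^{t-1}$ of them share a weight. Consider integer combinations $P_0$ of these monomials. By \eqref{eq:size}, the condition $\ord P_0[f]\ge A^{t-2}$ amounts to $O(A^{t-2})$ linear equations with integer coefficients of size $A^{O(A)}$. Siegel's lemma gives a solution $P_0\ne0$ with $\|P_0\|\le A^{O(A)}$.

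Put $f_0:=f$, $f_{j+1}:=f_j^*$, and $P_{j+1}:=P_j'$. After at most $A$ steps, $P_j$ is a nonzero constant, and then $\ord P_j[f_j]=aA<m$. Also $\|P_j\|\le A^A\|P_0\|\le\exp(A^{3/2})$ for all $j$. Let $j$ be the largest even index with $\ord P_j[f_j]\ge m$. If this order were at least $A^{22}m$, then two applications of Lemma \ref{lem:descent} would give $\ord P_{j+2}[f_{j+2}]\ge m$, a contradiction. By (A3), $f_j$ is a multiple of $f$, so $P_j[f_j]$ has the form $U[f]$.
\end{proof}

\begin{corollary}\label{cor:ind}
For $f\in\mathcal F$, the series $q,E_2,E_4,E_6,f,Df,D^2f,\ldots$ are algebraically independent over $\C$.
\end{corollary}
\begin{proof}
Let $l\in\N$ and $t:=24l+2$. For $1\le j\le l$, choose $U_j$ by Proposition \ref{prop:nogap} with $m=A^{24j}$. The $A^l$ products $\prod_jU_j[f]^{b_j}$ with $0\le b_j<A$ have distinct orders, so they are linearly independent. They are polynomials of degree $O(A^2)$ in $\Delta,f,\ldots,D^{t-1}f$. Letting $A\to\infty$ shows that these series generate a field of transcendence degree at least $\frac l2$. As $l$ is arbitrary, the $D^jf$ generate a field of infinite transcendence degree.

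By \eqref{eq:Nes}, the differential field $\C(q,E_2,E_4,E_6)$ has transcendence degree $4$. An algebraic relation among the $D^jf$ over this field would, after repeated differentiation, make the total transcendence degree finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
By Proposition \ref{prop:adm}, we may assume that $f$ lies in an admissible set. Put $x_j:=\Delta^aD^jf$ and $n:=r+4$. Let $V(L_0,L)\subset\C[[q^{1/N}]]$ be the space of polynomials of bidegree at most $(L_0,L)$ in
\[
q,E_2,E_4,E_6,x_0,\ldots,x_{r-1}.
\]
Corollary \ref{cor:ind} allows us to identify these polynomials with their $q$-expansions. Multiplication by $\Delta^{aL}$ sends the series in Theorem \ref{thm:main} into $V(L_0,3aL)$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\ord P\ll_{f,r,\varepsilon}\left(L_0L^{n-1}\right)^{1+\varepsilon}\qquad(0\ne P\in V(L_0,L)).
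\end{equation}

\subsection{High order of vanishing creates a gap}
\begin{lemma}\label{lem:gap}
Let $K\ge1$. Suppose that $0\ne P\in V(L_0,L)$ satisfies $\ord P>nK^{n-1}L_0L^{n-1}$. Then there is a $\rho$ with $\frac KN<\rho\le\ord P$ such that no element of $V(L_0,L)$ has order in $[\frac\rho K,\rho)$.
\end{lemma}
\begin{proof}
Let $\xi_0=1,\xi_1,\ldots,\xi_R$ be the monomials in $V:=V(L_0,L)$. They define the Segre--Veronese embedding of $\mathbb P^1\times\mathbb P^{n-1}$ in $\mathbb P^R$, whose image $X$ has dimension $n$ and degree $nL_0L^{n-1}$. We view elements of $V$ as linear forms on $\mathbb P^R$. Their $q$-expansions are their values at the point $\xi:=(\xi_0,\ldots,\xi_R)$ of $X$.

Take indeterminates $v_{kj}$ for $0\le k\le n$ and $1\le j\le R$. We work with Puiseux series in $q$ over the algebraic closure of $\C(v_{kj})$. The forms
\[
\ell_k(z):=\sum_{j=1}^Rv_{kj}(z_j-\xi_jz_0)
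\]
define generic hyperplanes through $\xi$. We normalize points $z$ by $\min_j\ord z_j=0$ and put $\delta(z):=\min_j\ord(z_j-\xi_jz_0)$. For $Q\in V$, the difference $Q(z)-z_0Q(\xi)$ has order at least $\delta(z)$. Moreover, $\ord z_0=0$ if $\delta(z)>0$. Hence
\begin{equation}\label{eq:dist}
\ord Q(z)\ge\min\{\ord Q,\delta(z)\},\qquad\text{and}\qquad\ord Q\ge\delta(z)\ \text{ if }Q(z)=0 .
\end{equation}

Let $Z\subseteq X$ be an irreducible complex subvariety of dimension $d$ with Chow form $\Ch_Z$. Put $e(Z):=\ord\Ch_Z(\ell_0,\ldots,\ell_d)$. The hyperplanes $\ell_1,\ldots,\ell_d$ cut $Z$ in finitely many points $z^{(j)}$, which we list with multiplicity. For every linear form $\ell$ we have
\[
\Ch_Z(\ell,\ell_1,\ldots,\ell_d)=\gamma\prod_j\ell\big(z^{(j)}\big),
\]
where $\gamma$ does not depend on $\ell$. Gauss's lemma gives $\ord\gamma\ge0$. We can choose the coordinates of the $z^{(j)}$ free of the indeterminates in $\ell_0$, and so
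\begin{equation}\label{eq:e}
e(Z)=\ord\gamma+\sum_j\delta\big(z^{(j)}\big).
\end{equation}
This is finite for $Z\ne X$, because $\xi$ lies on no proper complex subvariety of $X$.

Suppose that $d\ge1$ and that $Q\in V$ does not vanish on $Z$. Write the hyperplane section of $Z$ by $Q$ as a cycle $\sum_km_kZ_k$, so that $\sum_km_k\deg Z_k=\deg Z$. Its Chow form is $\Ch_Z(Q,\cdot,\ldots,\cdot)$. Hence
\begin{equation}\label{eq:bezout}
\sum_km_ke(Z_k)=\ord\gamma+\sum_j\ord Q\big(z^{(j)}\big).
\end{equation}

Apply this first with $Z=X$ and $Q=P$. Then $\xi$ is one of the $z^{(j)}$, so the left side is at least $\ord P>K^{n-1}\deg X$. Thus some irreducible $Z\subseteq X\cap\{P=0\}$ satisfies
\[
e(Z)>K^{\dim Z}\deg Z .
\]
Choose such a $Z$ of minimal dimension $d$. A complex point has $e\le1$, since $q$ is one of the $\xi_j$. So $d\ge1$. Let $\rho:=\max_j\delta(z^{(j)})$ for this $Z$. By \eqref{eq:dist}, every $Q\in V$ which vanishes on $Z$ has order at least $\rho$. In particular, $\rho\le\ord P$.

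Now let $Q\in V$ not vanish on $Z$. By the minimality of $d$, the left side of \eqref{eq:bezout} is at most $K^{d-1}\deg Z<e(Z)/K$. If $\ord Q\ge\frac\rho K$, then \eqref{eq:dist} and \eqref{eq:e} would make the right side at least $e(Z)/K$. Hence $\ord Q<\frac\rho K$, which establishes the gap.

Finally, since $d\ge1$, there is a two-dimensional subspace of $V$ in which no nonzero element vanishes on $Z$. It contains a nonzero element of order at least $\frac1N$. Therefore $\frac\rho K>\frac1N$.
\end{proof}

\subsection{Eliminating higher derivatives}
The next lemma is Ritt's reduction by the separant, with degree bounds.

\begin{lemma}\label{lem:ritt}
For every $t\ge4$ there are $b,C_1\in\N$, depending only on $t$ and $a$, with the following property. Suppose that $P\in V(L_0,L)$ involves one of $x_0,\ldots,x_{r-1}$. Let $x_j$ be the last of these to occur, and put $S:=\partial P/\partial x_j$. Then for every $U\in\C[Y_0,\ldots,Y_{t-1}]$ of degree at most $A$ there is a $Q\in V(C_1AL_0,C_1AL)$ with
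\[
\ord\left(S^{bA}U[f]-Q\right)\ge\ord P .
\]
\end{lemma}
\begin{proof}
We write $\equiv$ for congruence modulo series of order at least $\ord P$. By \eqref{eq:der} and Ramanujan's differential equations, for $k\in\N$ we have
\[
0\equiv D^kP=Sx_{j+k}+R_k .
\]
Here $R_k$ has bidegree at most $(L_0,L+k)$, involves no variable beyond $x_{j+k-1}$, and has total degree at most $k$ in $x_{j+1},\ldots,x_{j+k-1}$.

We claim that there is a $b_k$, depending only on $k$, such that each of $S^{b_k}x_{j+1},\ldots,S^{b_k}x_{j+k}$ is congruent to an element of $V(O_k(L_0),O_k(L))$. This is vacuous for $k=0$, with $b_0=0$. For the induction step, multiply the displayed congruence by $S^{kb_{k-1}}$ and take $b_k:=kb_{k-1}+1$.

Since $U[f]$ is a form of degree $A$ in $\Delta^a,x_0,\ldots,x_{t-1}$, the lemma follows with $b:=b_t$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
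Fix $t\ge4$. Let $0\ne P\in V(L_0,L)$ and $M:=\ord P$, which is finite. Put
\[
A:=\left\lceil M^{\frac1{t-2}}\right\rceil,\qquad K:=A^{25},\qquad V:=V(C_1AL_0,C_1AL).
\]
We claim that, if $M$ is large in terms of $f$ and $t$, then
\begin{equation}\label{eq:claim}
M\le nK^{n-1}(C_1A)^nL_0L^{n-1}.
\end{equation}
This gives $M^{1-26n/(t-2)}\ll L_0L^{n-1}$, and \eqref{eq:goal} follows by taking $t$ large.

Suppose that \eqref{eq:claim} fails. By Lemma \ref{lem:gap}, there is a $\rho$ with $\frac KN<\rho\le M$ such that
\begin{equation}\label{eq:gap}
\text{no element of $V$ has order in }\left[\tfrac\rho K,\rho\right).
\end{equation}
Among the nonzero elements of $V(L_0,L)$ of order at least $\rho$, choose $P_1$ whose total degree $l$ in the variables other than $q$ is minimal. By \eqref{eq:gap}, every nonzero element of $V(L_0,L)$ for which this degree is less than $l$ has order less than $\frac\rho K$.

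We show that $P_1$ involves some $x_j$. If $l=0$, then $\rho\le L_0$, and $q^{\lceil\rho/K\rceil}$ contradicts \eqref{eq:gap}. Suppose that $l\ge1$ and $P_1\in\C[q,E_2,E_4,E_6]$. Then $\rho\ll L_0l^3$ by \eqref{eq:Nes}. By linear algebra, this ring has a nonzero element of bidegree at most $(L_0,l-1)$ whose order is at least
\[
(L_0+1)\binom{l+2}3-1\ge\frac{L_0l^3}6 .
\]
Hence $L_0l^3<\frac{6\rho}K$, which is impossible for large $K$.

We can therefore apply Lemma \ref{lem:ritt} to $P_1$. Its separant $S$ has order less than $\frac\rho K$, by the minimality of $l$. The number $m:=\rho A^{-23}$ satisfies $aA<A^2/N<m\le A^{t-2}$. Proposition \ref{prop:nogap} gives a polynomial $U$ of degree at most $A$ with $\rho A^{-23}\le\ord U[f]<\rho A^{-1}$. Then
\[
\frac\rho K\le\ord\left(S^{bA}U[f]\right)<\frac{bA\rho}K+\frac\rho A<\rho .
\]
Since $\ord P_1\ge\rho$, the element $Q\in V$ from Lemma \ref{lem:ritt} has the same order as $S^{bA}U[f]$. This contradicts \eqref{eq:gap} and proves \eqref{eq:claim}.
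\end{proof}

\section{Proofs of Theorems \ref{thm:eis}, \ref{thm:cong}, and \ref{thm:val}}\label{sec:app}
Write the left side of \eqref{eq:g} or \eqref{eq:h} as $\sum_{j\ge0}\mu_j\frac{z^j}{j!}$. Taking logarithms shows that $g_k$, respectively $h_k$, equals $-\mu_k/\mu_0$ plus a polynomial of degree at most $k$ in $\mu_1/\mu_0,\ldots,\mu_{k-1}/\mu_0$.

\begin{proof}[Proof of Theorem \ref{thm:eis}]
Let $\widetilde{\mathcal M}:=\C[E_2,E_4,E_6]$. For \eqref{eq:g}, put $f:=\psi$. Then $\mu_{2j}=(2D)^jf$ and $\mu_{2j+1}=\frac12(2D)^j\eta^3\in\eta^3\widetilde{\mathcal M}$. For \eqref{eq:h}, put $f:=\sum_{n\ge1}(\frac{12}n)nq^{n^2/24}$. Then $\mu_{2j}=(6D)^j\eta\in\eta\widetilde{\mathcal M}$ and $\mu_{2j+1}=\frac12(6D)^jf$. In both cases $f$ is a false theta function. An invertible triangular change of variables over $\widetilde{\mathcal M}$ thus replaces the last $r$ entries of $\mathbf F$ by
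\[
\frac{\eta^3}f,\ \frac{Df}f,\ \ldots,\ \frac{D^{r-1}f}f,\qquad\text{respectively}\qquad\frac f\eta,\ \frac{Df}\eta,\ \ldots,\ \frac{D^{r-1}f}\eta .
\]

After this change of variables, multiply $P(q,\mathbf F)$ by $\mu_0^{CL}$, with $C=C(r)$ large enough to clear denominators. The result is a polynomial $Q(\eta)$ in $\eta$ with coefficients in $\widetilde{\mathcal M}[q,f,\ldots,D^{r-1}f]$. Distinct monomials in the new variables give distinct monomials in $f,\ldots,D^{r-1}f$. Hence $Q(\omega\eta)$ is a nonzero polynomial in the $D^jf$ for every root of unity $\omega$.

The product $\prod_{\omega^{24}=1}Q(\omega\eta)$ involves $\eta$ only through $\Delta$. It is therefore a nonzero polynomial of bidegree $(O(L_0),O(L))$ to which Theorem \ref{thm:main} applies. All factors have nonnegative order, and $\ord P(q,\mathbf F)\le\ord Q(\eta)$. This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
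Put $n:=r+3$ and $W:=(q^{-\ord\mu_0}\mu_0)^{2r}\in1+q\Z[[q]]$. The series $W$ and the entries of $W\mathbf F$ have integer coefficients of polynomial growth. Let $\Lambda_L$ be the lattice of integer polynomials of degree at most $L$ in $n$ variables, and let $R$ be the rank of $\Lambda_{2L}$. By Theorem \ref{thm:eis}, the map which sends $Q\in\Lambda_{2L}$ to the first $O(L^{n+1})$ coefficients of $W^{2L}Q(\mathbf F)$ is injective. Its matrix has integer entries of size $L^{O(L)}$. It thus has a nonzero $R\times R$ minor $\mathcal D$, and
\begin{equation}\label{eq:minor}
\log|\mathcal D|\ll RL\log L .
\end{equation}

Suppose that $P\in\Lambda_d$ is nonzero modulo $p$, where $1\le d\le L$, and that $P(\mathbf F)\equiv0\pmod{p^v}$. Put $j:=\lfloor L/d\rfloor\ge\frac L{2d}$. Multiplication by $P^j$ is injective modulo $p$. Hence $P^j\Lambda_L$ spans a direct summand of $\Lambda_{2L}\otimes\Z_p$ of rank at least $2^{-n}R$. Our map is divisible by $p^{jv}$ on this summand, so the $p$-adic valuation of $\mathcal D$ is at least $2^{-n-1}RLv/d$.

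Sum over $p$ and compare with \eqref{eq:minor}. Taking $d=L$ and $p^v\,\|\,m$ gives (1). Taking $d=d(p)$ and $v=1$ gives the upper bound in (2). For $p\ge5$, the congruence $E_{p-1}\equiv1\pmod p$ shows that $d(p)\le\frac{p-1}4$. The lower bound then follows from Mertens' theorem.
\end{proof}

The last proof combines Siegel's lemma with Jensen's formula, as in \cite{BDGP}.

\begin{proof}[Proof of Theorem \ref{thm:val}]
Put $L:=4d$ and $L_0:=\lceil C(dH)^2\rceil$, with $C$ a large absolute constant. By Siegel's lemma, there is a nonzero $P\in\Z[X,Y]$ of bidegree at most $(L_0,L)$, with $\log\|P\|\ll d\log L_0$, such that $G(q):=P(q,\Psi(q))$ has order $M\ge2dL_0$. Since $q\Psi(q^8)$ is a false theta function, Theorem \ref{thm:main} gives $\log M\ll\log L_0$. On the circle $|q|=1-\frac1M$ we have $|\Psi|\le M$. Hence, on and inside this circle,
\[
\left|q^{-M}G(q)\right|\le B:=4\|P\|M^L,\qquad\text{where }\log B\ll d\log L_0 .
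\]

Let $b\in\mathcal B$. If $G(\frac1b)\ne0$, then Liouville's inequality gives
\[
-d\left(\log\|P\|+L_0\log b+LH\right)\le\log\left|G\left(\tfrac1b\right)\right|\le\log B-2dL_0\log b .
\]
This forces $L_0\ll d(H+\log L_0)$, which is false for large $C$. So $G(\frac1b)=0$ for all $b\in\mathcal B$. The constant term of $q^{-M}G$ is a nonzero integer. Jensen's formula therefore gives $\prod_{b\in\mathcal B}b(1-\frac1M)\le B$. Each factor is at least $\sqrt b$, and the theorem follows.
\end{proof}

\section{Examples}\label{sec:ex}
Consider Ramanujan's third order mock theta functions
\[
f(q):=\sum_{n\ge0}\frac{q^{n^2}}{\prod_{j=1}^n(1+q^j)^2},\qquad\omega(q):=\sum_{n\ge0}\frac{q^{2n(n+1)}}{\prod_{j=0}^n(1-q^{2j+1})^2}.
\]
By \cite[Theorem 3.6]{Zw}, the series $q^{-1/24}f(q)$, $2q^{1/3}\omega(q^{1/2})$, and $2q^{1/3}\omega(-q^{1/2})$ form a vector as in Subsection \ref{sub:theta}, with $\kappa=\frac12$. Theorem \ref{thm:main} applies to each of them. By \cite{Za}, it also applies, with $\kappa=\frac32$, to $\sum_{n\ge0}H(n)q^{n/4}$, where $H(n)$ is the Hurwitz class number.

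The parity condition in \eqref{eq:false} cannot be dropped. With the opposite parity one obtains, up to an additive constant, a classical theta function. Such a function is algebraic over $\C(E_4,E_6)$.

\section{Questions for future research}\label{sec:q}
\begin{enumerate}
\item The logarithmic Taylor coefficients of the unimodal rank generating function involve both the $g_k$ and the $h_k$ \cite[Theorem 1.7]{BPvI}. Does Theorem \ref{thm:eis} hold for the two families together? Lemma \ref{lem:ritt} eliminates the higher derivatives of only one function.
\item Can $\varepsilon$ be removed from Theorem \ref{thm:main}, as in \eqref{eq:Nes}?
\item Theorem \ref{thm:cong} locates the first congruence modulo $p$ only on average. What is the full ideal of relations among the $h_k$ modulo a given prime?
\item Is $\Psi(q)$ transcendental for every algebraic $q$ with $0<|q|<1$? Nesterenko's method uses differential equations a second time, to obtain a nonzero value of the auxiliary function. We have no substitute for that step.
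\end{enumerate}

\end{document}
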